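\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\bR}{\mathbf R}
\newcommand{\bH}{\mathbf H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}

\title{Optimal monotonicity and Lipschitz testing over hypergrids,\\ without matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chakrabarty and Seshadhri proved that $O(\eps^{-1}n\log k)$ non-adaptive queries suffice to test, with one-sided error, whether all discrete partial derivatives of $f:[k]^n\to\RR$ lie in a given interval. Monotonicity and the Lipschitz property are special cases. Their proof, like the later one of Chakrabarty, Dixit, Jha and Seshadhri, analyzes alternating paths of an extremal matching in the violation graph. We give a short, self-contained proof that needs none of these objects. It rests on one observation: if $f$ is clipped to a thin band around an $\ell_1$-nearest function with the property, then that function remains nearest, and the $\ell_1$ distance now counts disagreements. This reduces dimension reduction for Hamming distance to its $\ell_1$ analogue, which follows from one min/max exchange and the triangle inequality.
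\end{abstract}

\section{Introduction}

We are given query access to a function $f$ on the hypergrid $[k]^n$, where $k\ge2$. Its \emph{distance} $\eps_f$ to a property is the least fraction of points on which it disagrees with a function having the property. A \emph{one-sided tester} receives $\eps\in(0,1)$, always accepts functions with the property, and rejects with probability greater than $2/3$ when $\eps_f>\eps$. It is \emph{non-adaptive} if no query depends on an earlier answer.

Let $\bR$ be totally ordered. A function $f:[k]^n\to\bR$ is \emph{monotone} if it is non-decreasing in each coordinate. On the hypercube, the \emph{edge tester} of~\cite{GGLRS} compares the values at the two ends of uniformly random edges. The four theorems of this section are due to Chakrabarty and Seshadhri~\cite{CS13}; our contribution is the proof.

\begin{theorem}\label{thm:cube}
The edge tester tests monotonicity of $f:\{0,1\}^n\to\bR$ with $O(n/\eps)$ queries.
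\end{theorem}

\begin{theorem}\label{thm:grid}
Monotonicity of $f:[k]^n\to\bR$ has a non-adaptive, one-sided tester making $O(\eps^{-1}n\log k)$ queries.
\end{theorem}

For $c>0$, a real function is \emph{$c$-Lipschitz} if $|f(x)-f(y)|\le c\|x-y\|_1$ for all $x,y$.

\begin{theorem}\label{thm:lip}
The $c$-Lipschitz property of $f:[k]^n\to\RR$ has a non-adaptive, one-sided tester making $O(\eps^{-1}n\log k)$ queries.
\end{theorem}

Both properties are bounds on derivatives. For $-\infty\le\alpha<\beta\le\infty$, call $f$ \emph{$(\alpha,\beta)$-Lipschitz} if, for every direction $i\in[n]$,
\begin{equation}\label{eq:def}
\alpha\le f(x+e_i)-f(x)\le\beta\qquad\text{for all $x$ with }x_i<k.
\end{equation}
Here $e_i$ is the $i$th unit vector. The main theorem covers all these properties.

\begin{theorem}\label{thm:main}
For all $\alpha<\beta$, the $(\alpha,\beta)$-Lipschitz property of $f:[k]^n\to\RR$ has a non-adaptive, one-sided tester making $O(\eps^{-1}n\log k)$ queries. Neither the number of queries nor the running time depends on $\alpha$ and $\beta$.
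\end{theorem}

We prove Theorem~\ref{thm:main} from first principles and deduce the other three at the end.

\subsection{Previous work}

The first analyses of monotonicity testers~\cite{GGLRS,DGLRRS} repair a Boolean function by sorting it in one direction after another. Jha and Raskhodnikova~\cite{JR} and Awasthi, Jha, Molinaro and Raskhodnikova~\cite{AJMR} repair the Lipschitz property in the same order, using smoothing operators whose cost is measured in $\ell_1$. All of these bounds deteriorate with the size or the granularity of the range.

The proof in~\cite{CS13} removes that dependence. It takes a maximum weight matching of violated pairs, breaks ties with a $2$-adic potential, and follows alternating paths through a series of rewiring lemmas. The simplest earlier proof of the full theorem that we know is by Chakrabarty, Dixit, Jha and Seshadhri~\cite{CDJS}. It combines an easy search-tree tester for the line with a dimension reduction theorem. The difficulty lies in the latter, which is proved by constructing a sequence of extremal matchings and applying the alternating path machinery to them. For monotonicity, Black, Kalemaj and Raskhodnikova~\cite{BKR} give another route to Theorem~\ref{thm:cube}. They decompose $f$ into Boolean functions, again starting from a carefully chosen matching.

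We keep the outline of~\cite{CDJS} and replace the proof of dimension reduction, obtaining the same constant. Our treatment of the line is the standard one~\cite{EKKRV,DGLRRS,BGJRW,JR,CDJS}. Our $\ell_1$ step is in the spirit of the repair arguments above, particularly~\cite{AJMR}, and of the $L_1$ results of Berman, Raskhodnikova and Yaroslavtsev~\cite{BRY} and Ferreira Pinto~\cite{FP}. In place of an explicit repair operator, it uses the classical lattice argument that minimizers vary monotonically with the data, as in Topkis~\cite{Topkis}. The step that we have not seen elsewhere is the passage from $\ell_1$ to Hamming distance in \S\ref{sec:clip}.

\section{The Proof Roadmap}

Fix $\alpha<\beta$. Let $\cP_i$ be the set of real functions on $[k]^n$ that satisfy~\eqref{eq:def} in direction $i$, and let $\cP=\cP_1\cap\dots\cap\cP_n$. Write $\|f\|_1=\sum_x|f(x)|$ and $\|f\|_0=|\{x:f(x)\ne0\}|$. For a set $\cC$ of functions, put
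\[
d_0(f,\cC)=\min_{g\in\cC}\|f-g\|_0,\qquad d_1(f,\cC)=\inf_{g\in\cC}\|f-g\|_1.
\]
Thus $d_0(f,\cP)=\eps_fk^n$. The word \emph{nearest} always refers to $\ell_1$. Our target is the dimension reduction theorem of~\cite{CDJS}.

\begin{theorem}\label{thm:dim}
Every $f:[k]^n\to\RR$ satisfies $d_0(f,\cP)\le4\sum_{i=1}^n d_0(f,\cP_i)$.
\end{theorem}

Each term on the right is the cost of repairing disjoint lines, so what remains afterwards is a one-dimensional problem (\S\ref{sec:test}).

\subsection{Changing the norm}

The obstacle to repairing one direction at a time is that each repair may spoil another direction. In $\ell_1$ this can be avoided. Cut the grid into slices perpendicular to direction $i$. Membership in $\cP_i$ says that each slice lies below a suitable vertical shift of each neighboring slice. Replacing every slice by a lowest nearest repair preserves all such comparisons. This gives the $\ell_1$ version of Theorem~\ref{thm:dim} (\S\ref{sec:l1}).

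\subsection{Making all errors the same size}

An $\ell_1$ inequality for $f$ says little about Hamming distance, because one large error can outweigh many small ones. We therefore apply it to a different function. Take a nearest $g\in\cP$, and move the values of $f$ towards $g$ until all nonzero errors have the same size $\delta$. Moving towards a nearest point keeps it nearest, so the new function has $\ell_1$ distance exactly $\delta\|f-g\|_0$ from $\cP$.

For example, a nearest monotone sequence to $f=(100,0,202,200)$ is $g=(50,50,201,201)$. With $\delta=1$ the new sequence is $(51,49,202,200)$, whose $\ell_1$ distance to monotonicity is $4$.

Repairs of the new function can be confined to the band $g\pm\delta$, where changing a value costs at most $2\delta$. Both sides of the $\ell_1$ inequality thus turn into counts, and $\delta$ cancels (\S\ref{sec:clip}).

\section{Dimension Reduction in $\ell_1$}\label{sec:l1}

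\subsection{Preliminary observations}

Fix a real number $\gamma\in[\alpha,\beta]$.

\begin{proposition}\label{prop:lattice}
Let $\cC$ be the intersection of any subfamily of $\cP_1,\dots,\cP_n$. Then $\cC$ is closed under pointwise minimum, pointwise maximum and addition of constants. For every $f$, the members of $\cC$ nearest to $f$ form a nonempty compact set.
\end{proposition}

\begin{proof}
The set $\cC$ is defined by inequalities of the form $g(x)\le g(y)+c$, and the three operations preserve each such inequality. It is a closed subset of a finite-dimensional space, and it contains $x\mapsto\gamma\sum_i x_i$. This gives the second statement.
\end{proof}

\begin{proposition}\label{prop:swap}
For real numbers $a,b,v,w$ with $a\le b$,
\[
|a-\min(v,w)|+|b-\max(v,w)|\le|a-v|+|b-w|.
\]
\end{proposition}

\begin{proof}
If $v\le w$, the two sides coincide. If $w<v$, the inequality says that $\phi(w)\le\phi(v)$ for the non-decreasing function $\phi(z)=|a-z|-|b-z|$.
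\end{proof}

\subsection{The slice lemma}

Let $\cQ_i=\cP_1\cap\dots\cap\cP_i$, so that $\cQ_0$ contains all functions and $\cQ_n=\cP$. The lemma says that a direction which is already correct adds nothing to the cost of a repair.

\begin{lemma}\label{lem:slice}
If $h\in\cP_i$, then $d_1(h,\cQ_i)=d_1(h,\cQ_{i-1})$.
\end{lemma}

\begin{proof}
Among the members of $\cQ_{i-1}$ nearest to $h$, choose $g$ with the least sum of values. It suffices to show that $g\in\cP_i$.

Let $g_t$ and $h_t$ be the restrictions to the slice $x_i=t$, viewed as functions of the other $n-1$ coordinates. Let $\cC$ be the set of functions of those coordinates that satisfy~\eqref{eq:def} in directions $1,\dots,i-1$. A function lies in $\cQ_{i-1}$ exactly when each of its slices lies in $\cC$, so the slices are optimized independently. Hence $g_t$ is a member of $\cC$ nearest to $h_t$, and it has the least sum among such members.

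We claim that for all $s,t\in[k]$ and $c\in\RR$,
\begin{equation}\label{eq:order}
h_s\le h_t+c\quad\Longrightarrow\quad g_s\le g_t+c,
\end{equation}
where an inequality between functions is required to hold at every point. Assume the left side. By Proposition~\ref{prop:lattice}, the functions $p=\min(g_s,g_t+c)$ and $q=\max(g_s,g_t+c)-c$ lie in $\cC$. Apply Proposition~\ref{prop:swap} at each point with $(a,b,v,w)=(h_s,\,h_t+c,\,g_s,\,g_t+c)$, and sum:
\[
\|h_s-p\|_1+\|h_t-q\|_1\le\|h_s-g_s\|_1+\|h_t-g_t\|_1.
\]
Since $\|h_t-q\|_1\ge\|h_t-g_t\|_1$, we get $\|h_s-p\|_1\le\|h_s-g_s\|_1$, so $p$ is also nearest to $h_s$. But $p\le g_s$, and $g_s$ has the least sum. Therefore $p=g_s$, which proves~\eqref{eq:order}.

Membership of $h$ in $\cP_i$ consists of the inequalities $h_t\le h_{t+1}-\alpha$ and $h_{t+1}\le h_t+\beta$ for $t<k$, omitting those with an infinite constant. By~\eqref{eq:order}, $g$ satisfies them too.
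\end{proof}

\begin{lemma}\label{lem:l1}
Every $f:[k]^n\to\RR$ satisfies $d_1(f,\cP)\le2\sum_{i=1}^n d_1(f,\cP_i)$.
\end{lemma}

\begin{proof}
Let $h\in\cP_i$ be nearest to $f$. By the triangle inequality and Lemma~\ref{lem:slice},
\begin{align*}
d_1(f,\cQ_i)&\le\|f-h\|_1+d_1(h,\cQ_i)=\|f-h\|_1+d_1(h,\cQ_{i-1})\\
&\le2\,d_1(f,\cP_i)+d_1(f,\cQ_{i-1}).
\end{align*}
Sum over $i$ and use $d_1(f,\cQ_0)=0$.
\end{proof}

\section{From $\ell_1$ to Hamming Distance}\label{sec:clip}

In this section we prove Theorem~\ref{thm:dim}. We may assume that $f\notin\cP$. Let $g\in\cP$ be nearest to $f$, and let $\delta$ be the smallest nonzero value of $|f(x)-g(x)|$. For any function $h$, define its \emph{clipping} to the band around $g$ by
\[
\hat h=\min\bigl(g+\delta,\ \max(g-\delta,\ h)\bigr).
\]

\begin{lemma}\label{lem:clip}
We have $d_1(\hat f,\cP)\ge\delta\,d_0(f,\cP)$, and $d_1(\hat f,\cP_i)\le2\delta\,d_0(f,\cP_i)$ for every $i$.
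\end{lemma}

\begin{proof}
Where $f(x)=g(x)$, clipping leaves $f(x)$ unchanged. At every other point, $\hat f(x)$ lies between $g(x)$ and $f(x)$, at distance exactly $\delta$ from $g(x)$. Hence $\|f-\hat f\|_1=\|f-g\|_1-\delta\|f-g\|_0$. Since $g$ is nearest to $f$, every $p\in\cP$ satisfies
\[
\|\hat f-p\|_1\ \ge\ \|f-p\|_1-\|f-\hat f\|_1\ \ge\ \|f-g\|_1-\|f-\hat f\|_1\ =\ \delta\|f-g\|_0\ \ge\ \delta\,d_0(f,\cP).
\]

For the second statement, take $h\in\cP_i$ with $\|f-h\|_0=d_0(f,\cP_i)$. As $g\in\cP_i$, Proposition~\ref{prop:lattice} gives $\hat h\in\cP_i$. The functions $\hat f$ and $\hat h$ agree wherever $f$ and $h$ do, and they differ by at most $2\delta$ elsewhere. So $\|\hat f-\hat h\|_1\le2\delta\|f-h\|_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Apply Lemma~\ref{lem:l1} to $\hat f$, and use Lemma~\ref{lem:clip} on both sides:
\[
\delta\,d_0(f,\cP)\ \le\ d_1(\hat f,\cP)\ \le\ 2\sum_{i=1}^n d_1(\hat f,\cP_i)\ \le\ 4\delta\sum_{i=1}^n d_0(f,\cP_i).\qedhere
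\]
\end{proof}

\section{Generalized Lipschitz Testing on Hypergrids}\label{sec:test}

\subsection{The line}

Fix a binary search tree of height $\lfloor\log_2k\rfloor$ with node set $[k]$. Let $T$ be the set of pairs formed by a node and one of its proper ancestors, so $|T|\le k\log_2k$. Given $u:[k]\to\RR$, the \emph{slope} of a pair $s<t$ is $(u(t)-u(s))/(t-s)$. The pair is \emph{violated} if its slope is outside $[\alpha,\beta]$.

\begin{lemma}\label{lem:line}
If $u$ violates $m$ pairs of $T$, then changing at most $m$ values makes $u$ an $(\alpha,\beta)$-Lipschitz function.
\end{lemma}

\begin{proof}
Mark the descendant in each violated pair of $T$. At most $m$ nodes are marked, and the root is not. Let $s<t$ be unmarked, and let $z$ be their lowest common ancestor, so $s\le z\le t$. If $z\in\{s,t\}$, then $(s,t)$ is an unviolated pair of $T$. Otherwise $(s,z)$ and $(z,t)$ are unviolated pairs of $T$, and the slope of $(s,t)$ is a convex combination of their slopes. In both cases the slope of $(s,t)$ lies in $[\alpha,\beta]$.

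Now keep the values at the unmarked points and interpolate linearly between consecutive ones. Before the first and after the last, extend with slope $\gamma$.
\end{proof}

\subsection{The tester}

Place a copy of $T$ on each of the $nk^{n-1}$ axis-parallel lines of $[k]^n$, and call the resulting set of pairs $\bH$. Then $|\bH|\le nk^n\log_2k$. The tester draws $\lceil8\eps^{-1}n\log_2k\rceil$ independent uniform pairs from $\bH$, queries their endpoints, and rejects if any drawn pair is violated. (For general $k$, these pairs differ from those of~\cite{CS13}, whose lengths are powers of two.)

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The tester is non-adaptive, and a function in $\cP$ violates no pair. The parameters $\alpha$ and $\beta$ enter only through two comparisons for each pair.

The lines in direction $i$ are disjoint, and repairing each by Lemma~\ref{lem:line} produces a member of $\cP_i$. So at least $d_0(f,\cP_i)$ pairs of $\bH$ in direction $i$ are violated. By Theorem~\ref{thm:dim}, the fraction of violated pairs in $\bH$ is at least
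\[
\frac1{|\bH|}\sum_{i=1}^n d_0(f,\cP_i)\ \ge\ \frac{\eps_fk^n}{4|\bH|}\ \ge\ \frac{\eps_f}{4n\log_2k}.
\]
If $\eps_f>\eps$, the tester therefore accepts with probability at most $e^{-2}<1/3$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:cube}, \ref{thm:grid} and~\ref{thm:lip}]
Summing~\eqref{eq:def} along shortest paths shows that $(\alpha,\beta)=(-c,c)$ is the $c$-Lipschitz property. This gives Theorem~\ref{thm:lip}.

The choice $(\alpha,\beta)=(0,\infty)$ is monotonicity, and then the tester only compares values. For an arbitrary ordered range, identify the image of $f$ with $\{1,\dots,r\}$, preserving order. If $g$ is a real monotone function, then $\min(r,\max(1,\lfloor g\rfloor))$ is monotone, takes values in that image, and agrees with $f$ wherever $g$ does. So viewing $f$ as real-valued does not decrease $\eps_f$, and Theorem~\ref{thm:grid} follows.

For $k=2$, the set $\bH$ is the edge set of the hypercube. This gives Theorem~\ref{thm:cube}.
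\end{proof}

\end{document}
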